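\documentclass[a4paper,11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\def\R{\mathbb{R}}
\def\T{\mathbb{T}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}

\title{Instability and conditional stability of peakons\\ for the multidimensional Camassa-Holm equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the stability of flat peakons for the Camassa-Holm (EPDiff) equation in dimension $d\ge2$, a problem raised by the computations of Holm and Staley. We first show that the Constantin-Strauss theorem fails in every such dimension. A perturbation that is arbitrarily small in $H^1\cap W^{1,\infty}$ can break the peakon into a train of arbitrarily small amplitude. Orbital instability is also produced by smooth perturbations that are small in any prescribed $H^s$ norm. Next we consider perturbations that deform the crest and keep the momentum on a single hypersurface. In this class a peakon whose momentum is normal to the crest is orbitally stable for as long as the hypersurface stays regular, and every other flat peakon is nonlinearly unstable. The stability proof uses a comparison field adapted to the crest and an exact identity for its energy.
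\end{abstract}

\section{Introduction}

The Camassa-Holm (CH) equation
\[
m_t+um_x+2u_xm=0,\qquad m=u-u_{xx},
\]
is an integrable model for shallow water waves \cite{CH,FF}. Its solitary waves are the \emph{peakons} $c\varphi(x-ct)$, where $\varphi(x)=e^{-|x|}$. Constantin and Strauss \cite{CS} proved that they are orbitally stable in $H^1(\R)$, by means of an inequality between two conserved quantities and the maximum of the solution. Trains of peakons were treated by El Dika and Molinet \cite{EM}, and asymptotic stability for nonnegative momentum by Molinet \cite{Mo}. Natali and Pelinovsky \cite{NP} showed that the slope of a perturbation may grow although its $H^1$ norm stays small.

Much later work asks which extensions of the CH equation retain stable peakons. Positive answers are known for the Degasperis-Procesi equation \cite{LL} and for the modified CH equation \cite{QLL}. Guo, Liu, Liu and Qu \cite{GLLQ} obtained one for the whole family $m_t+((u^2-u_x^2)^km)_x=0$, for smooth solutions with nonnegative momentum up to their breaking time. Recent preprints treat the peakons of the $b$-family \cite{bf} and the CH cuspons \cite{cusp}. All of these results concern one space dimension.

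Here we raise the dimension instead of the degree of the nonlinearity. We consider the multidimensional CH equation, also called EPDiff \cite{HM,HS},
\begin{equation}\label{ep}
m_t+u\cdot\nabla m+(\nabla u)^Tm+m\dv u=0,\qquad m=u-\Delta u .
\end{equation}
It is posed for $u:\Omega\to\R^d$ on the cylinder $\Omega=\R\times\T$, where $\T$ is any flat torus of dimension $n=d-1\ge1$. We write $(x,y)$ for points of $\Omega$ and $A=(A_1,A')$ for vectors. For every $A\ne0$, equation \eqref{ep} has the \emph{flat peakon} solution
\[
u=A\,\varphi(x-A_1t).
\]
We call it \emph{normal} if $A'=0$ and \emph{oblique} otherwise. The normal peakon is the CH peakon. More generally, \eqref{ep} has solutions whose momentum is carried by a moving hypersurface, called a \emph{sheet}.

In the simulations of Holm and Staley \cite{HS,HS2}, sheets emerge from smooth data and persist. This led to the assertion that singular solutions of codimension one are stable in every dimension. Its proof is listed as an outstanding problem in \cite{Ho} and \cite{HI}, with \cite{CS} as the one known case. The closest earlier work is that of McLachlan and Marsland \cite{MM}. For $d=2$ they proved that the normal peakon is linearly stable among sheets, and they found linear instability for most other straight sheets. Transverse stability of smooth waves has been studied for a different extension, the CH-KP equation \cite{CJ,GLP}. We know of no earlier nonlinear stability or instability theorem for the flat peakons of \eqref{ep} with $d\ge2$.

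We prove the following in every dimension $d\ge2$.
\begin{enumerate}
\item The normal peakon is orbitally unstable, and it can be destroyed completely. For every $\varepsilon>0$, a perturbation of size $\varepsilon$ in $H^1\cap W^{1,\infty}$ gives a global solution with $\limsup_{t\to\infty}\|u(t)\|_{L^\infty}<\varepsilon$ (Theorem \ref{T1}).
\item Instability persists for smooth perturbations that are small in $H^s$, however large $s$ is (Theorem \ref{T2}).
\item Among sheets with normal momentum, the normal peakon is orbitally stable for as long as the curvature stays bounded. Small tangential momentum is allowed if the parametrization does not degenerate (Theorem \ref{T3}).
\item Every oblique peakon is nonlinearly unstable among sheets, without any loss of regularity (Theorem \ref{T4}).
\end{enumerate}
Thus codimension-one stability is false in the sense of Constantin and Strauss. Within the class of regular sheets it holds for a flat peakon exactly when the momentum is normal. The first two results also show that the CH peakon is unstable for the modified two-component CH system of Holm, \'O N\'araigh and Tronci \cite{HOT}.

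The instability has a simple origin. If $A=A^-+A^+$ and $A^-\cdot A^+=0$, then two peakons with amplitudes $A^\pm$ have the same momentum and energy as one peakon with amplitude $A$, whatever their distance. For $d=1$ this forces one of $A^\pm$ to vanish. For $d\ge2$ and $A_1^-<A_1^+$ it gives an exact solution with constant amplitudes and distance $\log(1+e^{(A_1^+-A_1^-)t})$, which is a borderline case of the two-body problem integrated in \cite{HOT}. We follow a long chain of such splittings, in which the crest sheds small fragments with increasing speeds. For the second result we reverse time. A thin layer of transverse momentum then leaks out of the crest, and we estimate all derivatives of the resulting wake in a logarithmic coordinate.

For the stability result, the cubic conservation law used in \cite{CS} and its analogues in \cite{QLL,GLLQ} are not available. Instead we construct a vector field $v$ whose $H^1$ product with any normal sheet on the given crest is the total momentum of that sheet. The energy of $v$ is smaller than that of the flat peakon. Up to a small error, the difference is the excess of a nonlocal perimeter of the crest.

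The paper is organized as follows. Section 2 introduces planar solutions and sheets, together with their conservation laws. Section 3 proves the instability of the normal peakon. Section 4 treats stability among sheets. Three computations are deferred to the appendix in Section 5.

\emph{Notation.} We write $f\lesssim g$ when $f\le Cg$ for a constant $C$. The volume of $\T$ is $L$, and $e_1,\dots,e_d$ is the standard basis. We use $\|u\|_{H^1}^2=\int(|u|^2+|\nabla u|^2)$, so that $\|\varphi e_1\|^2_{H^1(\Omega)}=2L$.

\section{Preliminaries}

With summation over repeated indices, \eqref{ep} reads
\begin{equation}\label{weak}
\partial_tm_i+\partial_j(u_jm_i)+\tfrac12\partial_i\big(|u|^2+|\nabla u|^2\big)-\partial_j(\partial_ju\cdot\partial_iu)=0,
\end{equation}
where $u_jm_i=u_ju_i+\nabla u_j\cdot\nabla u_i-\dv(u_j\nabla u_i)$.

\begin{definition}
A weak solution of \eqref{ep} is a function $u\in C([0,T);H^1(\Omega))$ that satisfies \eqref{weak} in distributions.
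\end{definition}

We first consider planar solutions $u=(U(t,x),0,\dots,0)$ with $U=(u_1,u_2)$. For them \eqref{weak} becomes
\begin{equation}\label{pl}
M_t+(u_1M)_x+\tfrac12\big(|U|^2-|U_x|^2\big)_xe_1=0,\qquad M=U-U_{xx}.
\end{equation}
This is the modified two-component CH system \cite{HOT,HI2}. It is invariant under translations, under $U\mapsto U(-t,-x)$, and under $U\mapsto kU(kt,x)$.

We solve \eqref{pl} in Lagrangian variables, in the manner of \cite{EbM}. For $q\in C([0,1])$ and $P\in L^1([0,1];\R^2)$, set
\[
V^-(\xi)=\frac12\int_0^\xi e^{q(\eta)-q(\xi)}P(\eta)\,d\eta,\qquad
V^+(\xi)=\frac12\int_\xi^1e^{q(\xi)-q(\eta)}P(\eta)\,d\eta,
\]
and $\mathcal U=V^++V^-$, $\mathcal D=V^+-V^-$. Consider the system
\begin{equation}\label{lag}
q_t=\mathcal U_1,\qquad P_t=-(P\cdot\mathcal D)\,e_1 .
\end{equation}

\begin{lemma}\label{Llag}
Let $q_0$ be Lipschitz and nondecreasing, and let $P_0$ be bounded. Then \eqref{lag} has a unique maximal solution. On compact time intervals it depends continuously on the data in $C\times L^1$, and it continues for as long as $\|\mathcal D\|_{L^\infty}$ is bounded. It stays smooth on every label interval on which the data are smooth, and
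\begin{equation}\label{qxi}
q_\xi(t)=q_{0,\xi}\exp\int_0^t\mathcal D_1\,dt'.
\end{equation}
The function $U=\frac12\int_0^1P\,\varphi(x-q)\,d\xi$ is a weak solution of \eqref{pl}, and $\|U\|_{H^1}$ and $\int P\,d\xi$ are conserved.
\end{lemma}

\begin{proof}
The right side of \eqref{lag} is Lipschitz on bounded subsets of $C\times L^1$ and of $W^{1,\infty}\times L^\infty$. This remains true if the $C^j$ norms on a subinterval are added. Local existence, uniqueness and continuous dependence follow. Differentiation gives
\begin{equation}\label{ids}
\mathcal U_\xi=q_\xi\mathcal D,\qquad \mathcal D_\xi=q_\xi\,\mathcal U-P,\qquad P\cdot\mathcal D=2(V^-\cdot V^+)_\xi .
\end{equation}
The first identity yields \eqref{qxi}. Hence $q$ stays nondecreasing and $|\mathcal U|,|\mathcal D|\le\frac12\|P\|_{L^1}$. A bound on $\mathcal D$ therefore bounds $P$, $q$ and $q_\xi$ on finite time intervals. By \eqref{ids}, for $j\ge1$ the pair $(\partial_\xi^jq,\partial_\xi^jP)$ satisfies, at each $\xi$, a linear equation whose coefficients involve only lower derivatives. So smoothness persists.

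Since $V^-(0)=V^+(1)=0$, for smooth $\psi$ we have
\[
\frac d{dt}\int\psi(q)P\,d\xi=\int\psi'(q)\big(\mathcal U_1P+2q_\xi\,(V^-\cdot V^+)\,e_1\big)d\xi .
\]
Now $M$ is the image of $P\,d\xi$ under $q$. The function $|U|^2-|U_x|^2$ vanishes outside the range of $q$, and it equals $4V^-\cdot V^+$ at $q(\xi)$ wherever $q_\xi>0$. Thus the last identity is \eqref{pl}, and $\psi=1$ gives conservation of $\int P$. Finally, \eqref{lag} is the canonical system in $(q,P_1)$ with Hamiltonian $\frac12\int P\cdot\mathcal U=\frac12\|U\|_{H^1}^2$.
\end{proof}

Planar multipeakons have the form $U=\sum_jA_j\varphi(x-q_j)$, with $A_j=(p_j,\sigma_j)$ and $q_1<q_2<\cdots$. Their equations are \cite{HOT}
\begin{equation}\label{mp}
\dot q_j=\sum_kp_ke^{-|q_j-q_k|},\qquad
\dot p_j=\sum_k\sgn(j-k)\,A_j\cdot A_k\,e^{-|q_j-q_k|},\qquad\dot\sigma_j=0 .
\end{equation}

\begin{lemma}\label{Lsm}
A solution of \eqref{mp} on $[0,T]$ defines a weak solution of \eqref{pl}. It is a limit in $C([0,T];H^1(\R))$ of smooth solutions with $M(0)\in C_c^\infty$. If all $p_j(0)\ge0$, these can be chosen with $M_1(0)\ge0$.
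\end{lemma}

\begin{proof}
Choose disjoint ordered closed intervals $I_j\subset(0,1)$. Let $q_0$ be Lipschitz, nondecreasing and equal to $q_j(0)$ on $I_j$. Let $P_0=2A_j(0)/|I_j|$ on $I_j$ and $P_0=0$ elsewhere. By \eqref{qxi}, $q(t)$ is constant on each $I_j$. Call its value $q_j(t)$, and put $A_j(t)=\frac12\int_{I_j}P$.

For $\vartheta\in[0,1]$, let $S(t,\vartheta)$ be the integral of $P/2$ over the first fraction $\vartheta$ of $I_j$. At the corresponding label, $V^-=a^-+S$ and $V^+=a^++A_j-S$, where
\[
a^-=\sum_{k<j}A_ke^{q_k-q_j},\qquad a^+=\sum_{k>j}A_ke^{q_j-q_k}.
\]
By \eqref{ids},
\[
S_t=\big(|S|^2-S\cdot(a^++A_j-a^-)\big)e_1 .
\]
At $\vartheta=1$ this shows that $(q_j,A_j)$ solves \eqref{mp}, so it is the given solution. Writing $S=\vartheta A_j+we_1$, we obtain
\[
w_t=w^2+fw-\vartheta(1-\vartheta)|A_j|^2,\qquad w(0)=0,
\]
with $f$ bounded for $t\le T$. Comparison gives $w\le0$, and dropping $w^2$ gives a lower bound. Hence $\mathcal D$ stays bounded, and the Lagrangian solution exists on $[0,T]$.

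Now approximate $(q_0,P_0)$ in $C\times L^1$ by smooth data with $q_{0,\xi}>0$ and $P_0\in C_c^\infty(0,1)$, preserving the sign of the first component when it is nonnegative. The claim follows from Lemma \ref{Llag}, because $(q,P)\mapsto U$ is continuous from $C\times L^1$ to $H^1$.
\end{proof}

We turn to sheets \cite{HM,HS}. Let $Q=(Q_1,Q'):\T\to\Omega$ be of class $C^2$, with $Q'$ a diffeomorphism of $\T$. Its image is a graph $\Gamma=\{x=h(y)\}$, with normal vector $N=(1,-\nabla h)$. For $P\in C^1(\T;\R^d)$, define $u\in H^1(\Omega)$ by
\begin{equation}\label{dual}
\langle u,f\rangle_{H^1}=\int_\T P(\alpha)\cdot f(Q(\alpha))\,d\alpha\qquad\text{for all }f\in H^1(\Omega;\R^d).
\end{equation}
This is a single layer potential. It is therefore continuous, and $C^1$ up to $\Gamma$ from each side. We denote the mean of the two traces by $\{\cdot\}$.

\begin{definition}
A sheet solution is a family $(Q,P)\in C^1([0,T);C^2\times C^1)$ of such pairs satisfying
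\begin{equation}\label{sheet}
Q_t=u(Q),\qquad\partial_tP_i=-P\cdot\{\partial_iu\}(Q).
\end{equation}
\end{definition}

The next lemma reflects the Hamiltonian structure found in \cite{HM}. A proof is given in Appendix A.1.

\begin{lemma}\label{Lcons}
Every sheet solution defines a weak solution of \eqref{ep}. The quantities
\[
E=\|u\|_{H^1}^2,\qquad I=\int_\T P_1\,d\alpha,\qquad\tau(\alpha)=DQ(\alpha)^TP(\alpha)
\]
are independent of time. In particular, momentum that is initially normal to the sheet, meaning $\tau=0$, stays normal.
\end{lemma}

Let $\mathcal A^s$ be the Wiener algebra on $\T$ with norm $\sum_k\kappa^s|\hat f_k|$. Here $k$ runs over the dual lattice and $\kappa=(1+|k|^2)^{1/2}$. Near the flat peakon of amplitude $A$ we write
\[
Q=(0,\alpha)+tA+q,\qquad P=2A+\tilde P,\qquad Z=(q,\tilde P)\in\mathcal X:=\mathcal A^2\times\mathcal A^1 .
\]

\begin{lemma}\label{Lode}
Near $Z=0$, the system \eqref{sheet} is an ordinary differential equation $Z_t=\mathcal F(Z)$ in $\mathcal X$, with $\mathcal F$ analytic and $\mathcal F(0)=0$. The map $Z\mapsto u\in H^1$ is continuous.
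\end{lemma}

\begin{proof}
Put $\Phi(X,\alpha)=Xe_1+Q(\alpha)$, $F=D\Phi$, $J=\det F$ and $\mathfrak a=JF^{-1}F^{-T}$. The last three depend only on $\alpha$, and they are analytic $\mathcal A^1$-valued functions of small $q\in\mathcal A^2$. By \eqref{dual}, $w=u\circ\Phi$ is the $H^1$ solution of
\begin{equation}\label{neu}
(1-\Delta)w=P\delta_0(X)+(1-J)w+\dv\big((\mathfrak a-\mathrm{Id})\nabla w\big).
\end{equation}
Let $\mathcal Y$ consist of the functions $\sum f_k(X)e^{ik\cdot\alpha}$ such that each $f_k$ is continuous up to $X=0$ from both sides and $\sum\kappa\|f_k\|_{L^2\cap L^\infty}<\infty$. Multiplication by $\mathcal A^1$ is bounded on $\mathcal Y$.

On the $k$th mode, $(1-\Delta)^{-1}$ is convolution with $g=e^{-\kappa|X|}/(2\kappa)$. We have $\kappa^2\|g\|_{L^1}=\kappa\|g'\|_{L^1}=1$ and $g''=\kappa^2g-\delta_0$. Also $\kappa g$ and $g'$ are bounded in $L^2\cap L^\infty$, uniformly in $k$. Hence the solution of $(1-\Delta)w=P\delta_0+f_0+\dv f$ satisfies
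\[
\|w\|_{\mathcal Y}+\|\nabla w\|_{\mathcal Y}\lesssim\|P\|_{\mathcal A^1}+\|f_0\|_{\mathcal Y}+\|f\|_{\mathcal Y}.
\]
For small $q$, a Neumann series thus solves \eqref{neu}, analytically in $Z$. Consequently $u(Q)=w(0,\cdot)\in\mathcal A^2$ and $\{\nabla u\}(Q)=F^{-T}\{\nabla w\}\in\mathcal A^1$ are analytic in $Z$. At $Z=0$ they equal $A$ and $0$. Since $w\in H^1$ and $\Phi\in C^1$ depend continuously on $Z$, so does $u=w\circ\Phi^{-1}\in H^1$.
\end{proof}

\section{Instability of peakons}

The two instability results for the normal peakon are as follows.

\begin{theorem}\label{T1}
Let $d\ge2$, $c>0$ and $\varepsilon>0$.

{\rm(i)} There is $v_0$ with $\|v_0\|_{H^1(\R)}+\|v_0\|_{W^{1,\infty}(\R)}<\varepsilon$ for which \eqref{ep} has a global weak solution satisfying
\[
u(0)=c\varphi(x)e_1+v_0(x)e_2,\qquad\limsup_{t\to\infty}\|u(t)\|_{L^\infty}<\varepsilon .
\]
This solution is a finite sum of flat peakons that never collide, and it is uniformly Lipschitz.

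{\rm(ii)} There are $T>0$ and a smooth solution of \eqref{ep} on $[0,T]$ such that $m(0)\in C_c^\infty(\Omega)$, $m_1(0)\ge0$ and
\[
\|u(0)-c\varphi e_1\|_{H^1(\Omega)}<\varepsilon,\qquad\|u(T)\|_{L^\infty}<\varepsilon .
\]
\end{theorem}

\begin{theorem}\label{T2}
Let $d\ge2$, $c>0$, $0<a\le10^{-3}$ and $B=c(e_1+ae_2)/\sqrt{1+a^2}$. For all $s\ge1$ and $\varepsilon>0$ there are $w\in H^\infty(\Omega)$, $T>0$, $x_0\in\R$ and a Lipschitz weak solution of \eqref{ep} on $[0,T]$ such that
\[
u(0)=c\varphi e_1+w,\qquad\|w\|_{H^s}<\varepsilon,\qquad\|u(T)-B\varphi(\cdot-x_0)\|_{H^1}<\varepsilon .
\]
\end{theorem}

\begin{remark}
All these solutions are planar. For any $B\in\R^d$ and $x_0\in\R$,
\[
\|U-B\varphi(\cdot-x_0)\|_{H^1(\R)}^2=\|U\|_{H^1}^2+2|B|^2-4B\cdot U(x_0)\ge\|U\|_{H^1}^2-2\|U\|_{L^\infty}^2 .
\]
So in Theorem \ref{T1} the distance from the whole family of flat peakons becomes almost the full norm of the solution. In Theorem \ref{T2} the final distance from the orbit of $c\varphi e_1$ is at least $\sqrt{2L}\,B_2-\varepsilon$, and $B_2>0$ does not depend on $s$ or $\varepsilon$.
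\end{remark}

We begin with Theorem \ref{T1}. Assume $\varepsilon<c$ and put $\gamma=\varepsilon/100$. Let $g_1=\gamma^2$, and $g_j=2\gamma^2$ for $j\ge2$. Starting from $c_0=c$, let $c_j>s_j$ be the roots of
\[
Y(c_{j-1}-Y)=g_j,
\]
and stop at the first index $N$ with $c_N\le\varepsilon/2$. As long as $c_{j-1}>50\gamma$, the roots are real, $c_j=c_{j-1}-s_j$, and $\gamma^2/c\le s_j=g_j/c_j<\gamma$. Hence $N$ is finite and
\begin{equation}\label{order}
0<s_1<s_2<\dots<s_N<\gamma,\qquad49\gamma<c_N\le\varepsilon/2 .
\end{equation}
Set $b_0=b_{N+1}=0$ and $b_j=(-1)^j\gamma$ for $1\le j\le N$. We consider \eqref{mp} for $N+1$ peakons with
\[
\sigma_j=b_{j-1}-b_j,\qquad p_1(0)=\dots=p_N(0)=0,\qquad p_{N+1}(0)=c,\qquad q_{N+1}(0)=0 .
\]
Note that $\sum_{k>j}\sigma_k=b_j$ and $\sigma_jb_j=-g_j$ for $1\le j\le N$. In the variables $z_j=q_{j+1}-q_j$ and $Y_j=\sum_{k>j}p_k$, we have $Y_0\equiv c$, $Y_j(0)=c$ and
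\begin{equation}\label{zy}
\begin{aligned}
\dot Y_j&=\sum_{k\le j<l}A_k\cdot A_l\,e^{q_k-q_l},\\
\dot z_j&=(1-e^{-z_j})\Big(\sum_{k>j}p_ke^{q_{j+1}-q_k}-\sum_{k\le j}p_ke^{q_k-q_j}\Big).
\end{aligned}
\end{equation}
This system is smooth up to $z_j=0$, and it preserves each of the conditions $z_j=0$ and $z_j>0$. Only the initial gaps remain to be chosen. We open them one at a time.

\begin{lemma}\label{Lchain}
Let $0\le j\le N$ and $\eta>0$. There are initial gaps $z_1,\dots,z_j\in(0,\eta)$ and $z_{j+1}=\dots=z_N=0$ such that the solution of \eqref{zy} exists for all $t\ge0$ and satisfies, for all large $t$,
\begin{equation}\label{Hj}
z_k>1/\eta,\quad|Y_k-c_k|<\eta\quad(1\le k\le j),\qquad c_N/2<Y_l<2c\quad(j<l\le N).
\end{equation}
\end{lemma}

\begin{proof}
For $j=0$ we have $\dot Y_l=Y_l(c-Y_l)-\gamma^2$, which preserves the interval $(c_N/2,2c)$.

Assume the lemma for some $j<N$, and apply it with a small $\eta$. Below, constants may depend on $c$ and $\gamma$ but not on $\eta$. Fix a time $T$ at which \eqref{Hj} holds. Take $z_{j+1}(0)\in(0,\eta)$ so small that \eqref{Hj} still holds at $T$ and $z_{j+1}(T)<\eta$. Write
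\[
Y=Y_{j+1},\qquad z=z_{j+1},\qquad\rho=e^{-z},\qquad\Theta=Y(Y_j-Y)-g_{j+1}.
\]
Fix $\nu>0$ smaller than half of every difference $s_{k+1}-s_k$. Consider the maximal time interval starting at $T$ on which
\begin{equation}\label{boot}
z_k\ge\frac1\eta+\nu(t-T),\quad|Y_k-c_k|\le2\eta\quad(k\le j),\qquad\frac{c_N}2\le Y_l\le2c\quad(l>j).
\end{equation}
On this interval all amplitudes are bounded. Every interaction across one of the first $j$ gaps is $O(\omega)$, where $\omega=e^{-1/\eta-\nu(t-T)}$. Both $\omega$ and its integral are $o(\eta)$. Thus $\dot Y_k=O(\omega)$ for $k\le j$, so the second inequality in \eqref{boot} stays strict. Moreover,
\begin{equation}\label{two}
\dot Y=\rho\,\Theta+O(\omega),\qquad\dot z=(1-\rho)\big(2Y-Y_j+O(\omega)\big).
\end{equation}
It follows that $\frac d{dt}[(1-\rho)\Theta]=O(\omega)$, and so $(1-\rho)\Theta=O(\eta)$. On the other hand,
\begin{equation}\label{fac}
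\Theta=(c_{j+1}-Y)(Y-s_{j+1})+O(\eta),\qquad Y-s_{j+1}\ge c_N/2-\gamma>0 .
\end{equation}
Therefore
\begin{equation}\label{key}
(1-\rho)(Y-c_{j+1})=O(\eta).
\end{equation}

We check that the other inequalities in \eqref{boot} also stay strict. For $k\le j$ we have $\dot q_k=s_k+O(\eta)$. By \eqref{key},
\[
\dot q_{j+1}=Y_j-(1-\rho)Y+O(\omega)=c_j-(1-\rho)c_{j+1}+O(\eta)\ge s_{j+1}-C\eta .
\]
Hence $\dot z_k>\nu$ for $k\le j$. If $Y$ equals $c_N/2$ or $2c$, then \eqref{key} gives $\rho=1-O(\eta)$. By \eqref{two} and \eqref{fac}, $\dot Y$ then points strictly into the interval. For $l>j+1$,
\[
\dot Y_l=Y_l(W-Y_l)+\big(\rho b_j+(1-\rho)b_{j+1}-b_l\big)b_l+O(\omega),
\]
where
\[
W=\rho Y_j+(1-\rho)Y=\rho c_j+(1-\rho)c_{j+1}+O(\eta).
\]
At $Y_l=c_N/2$ this gives $\dot Y_l\ge c_N^2/4-2\gamma^2-C\eta>0$. At $Y_l=2c$ it gives $\dot Y_l\le-2c^2+2\gamma^2+C\eta<0$. So the solution is global and \eqref{boot} holds strictly for all $t\ge T$.

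Suppose that $\int_T^\infty\rho\,dt=\infty$. Then \eqref{two}, \eqref{fac} and variation of constants give $|Y-c_{j+1}|\lesssim\eta$ for large $t$. Hence $2Y-Y_j=c_{j+1}-s_{j+1}+O(\eta)$, and $\dot z\ge\gamma(1-e^{-z})$ for large $t$. Since $z>0$, it grows linearly, which is a contradiction. Thus $\rho$ is integrable. Being Lipschitz, it tends to zero. Therefore $z\to\infty$, and \eqref{key} gives $|Y-c_{j+1}|\lesssim\eta$ for large $t$. This proves the statement for $j+1$ with $C\eta$ in place of $\eta$, which suffices.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Apply Lemma \ref{Lchain} with $j=N$. All gaps are then positive. The initial datum is $c\varphi e_1+v_0e_2$, where
\[
v_0=\sum_{j=1}^Nb_j\big(\varphi(x-q_{j+1})-\varphi(x-q_j)\big).
\]
As $\eta\to0$ with $N$ fixed, $v_0\to0$ in $H^1(\R)$ and in $L^\infty$. The derivative of the $j$th term is at most $2\gamma$ on $(q_j,q_{j+1})$ and is $O(\eta)$ elsewhere. These intervals are disjoint, so $\|v_0'\|_{L^\infty}\le2\gamma+O(\eta)$.

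For large $t$ the peaks are at least $1/\eta$ apart. Their amplitudes are within $2\eta$ of $(s_j,\sigma_j)$ for $j\le N$, and of $(c_N,b_N)$ for the last one. By \eqref{order},
\[
\limsup_{t\to\infty}\|U(t)\|_{L^\infty}\le\varepsilon/2+\gamma+O(\eta)<\varepsilon .
\]
This proves (i). Since all $p_j(0)\ge0$, part (ii) follows from Lemma \ref{Lsm} and the embedding $H^1(\R)\subset L^\infty(\R)$.
\end{proof}

For Theorem \ref{T2} we use solutions of \eqref{pl} whose momentum is an atom $2K(t)e_1$ at a point $X(t)$, plus a smooth part with compact support in $x<X(t)$. In that region put
\[
\zeta=\log\big(e^{X-x}-1\big),\qquad\lambda(\zeta)=e^{x-X}=\frac1{1+e^\zeta}.
\]
Let $\mu=(p,\sigma)$ be the density of the smooth part with respect to $d\zeta$. Along particle paths, $\dot\zeta=\beta:=(u_1(X)-u_1(x))/(1-\lambda)$. Hence
\begin{equation}\label{mu}
\mu_t+(\beta\mu)_\zeta=-(\mu\cdot U_x)\,e_1 .
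\end{equation}
In the following estimates, which are proved in Appendix A.2, norms are taken in $\zeta$ and $j\ge1$:
\begin{gather}
|\beta-K|\le\tfrac12\|\mu\|_{L^1},\qquad|\beta_\zeta|\le2\|p\|_{L^\infty},\qquad|\partial_\zeta^{j+1}\beta|\le2\|\mu\|_{C^j},\label{e1}\\
|U_x-K\lambda e_1|\le\tfrac\lambda2\|\mu\|_{L^1}+\|\mu\|_{L^\infty},\qquad
|\partial_\zeta^jU_x|\le C_j\big(e^{-|\zeta|}(|K|+\|\mu\|_{L^1})+\|\mu\|_{C^j}\big).\label{e2}
\end{gather}
Fix $\chi\in C_c^\infty(-2,-1)$ with $0\le\chi\le1$ and $\int\chi=1/2$. For $0<\delta\le4a$, put $\Lambda=4a/\delta$ and $T=6\Lambda$, and take
\begin{equation}\label{data}
X(0)=0,\qquad K(0)=1,\qquad p(0)=0,\qquad\sigma(0)=\delta\chi(\zeta/\Lambda).
\end{equation}

\begin{lemma}\label{Lwake}
The solution with data \eqref{data} exists on $[0,T]$. For every $j$ it satisfies $\|\mu(t)\|_{C^j}\le C_j\delta$, with $C_j$ independent of $\delta$. The support of $\mu(T)$ lies in $[\Lambda,8\Lambda]$.
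\end{lemma}

\begin{proof}
In Lemma \ref{Llag}, represent the atom by a label interval on which $q_0=0$ and $P_0$ is a positive multiple of $e_1$. By \eqref{lag}, $P$ remains a positive multiple of $e_1$ there. Thus $\|P\|_{L^1}=2K+\|\mu\|_{L^1}$, and the solution continues while this quantity is bounded. Also $2K+\int p\,d\zeta=2$.

Suppose that $|p|,|\sigma|\le2\delta$ up to some time $t\le T$, and note that $\delta T=24a$. Then $|\beta_\zeta|\le4\delta$. So $|\sigma|\le e^{96a}\delta<2\delta$, and the support of $\mu$ lies in an interval of length at most $2\Lambda$. It follows that $\|\mu\|_{L^1}\le24a$, $|K-1|\le12a$ and $\frac12\le\beta\le\frac32$. By \eqref{e2},
\begin{equation}\label{damp}
\partial_xu_1\ge\lambda/2-3\delta,\qquad|\partial_xu_2|\le12a\lambda+3\delta .
\end{equation}
Along a characteristic, \eqref{mu} now gives
\[
\frac d{dt}|p|\le-\frac\lambda2\big(|p|-48a\delta\big)+20\delta^2 .
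\]
Hence $|p|\le48a\delta+20\delta^2T=528a\delta<2\delta$. By continuity these bounds hold on all of $[0,T]$. The bounds on $\beta$ give the statement about the support.

Let $j\ge1$, assume $\|\mu\|_{C^{j-1}}\lesssim\delta$, and put $n_j(t)=\|\partial_\zeta^j\mu(t)\|_{L^\infty}$. Differentiate \eqref{mu} $j$ times and use \eqref{e1}, \eqref{e2} and \eqref{damp}. Along characteristics,
\begin{align*}
\frac d{dt}|\partial_\zeta^j\sigma|&\le C\delta(n_j+\delta),\\
\frac d{dt}|\partial_\zeta^jp|&\le-\frac\lambda2\big(|\partial_\zeta^jp|-|\partial_\zeta^j\sigma|\big)+C\delta\big(e^{-|\zeta|}+n_j+\delta\big).
\end{align*}
So $\max(|\partial_\zeta^jp|,|\partial_\zeta^j\sigma|)$ has derivative at most $C\delta(e^{-|\zeta|}+n_j+\delta)$. Since $\beta\ge1/2$, we have $\int e^{-|\zeta(t)|}dt\le4$. Therefore
\[
n_j(t)\lesssim\delta+\delta\int_0^tn_j\,dt',
\]
and Gronwall's inequality gives $n_j\lesssim\delta$ on $[0,T]$.
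\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $U$ be the solution of Lemma \ref{Lwake}, and let $\delta\to0$. At $t=0$ the smooth part of the momentum has integral $2ae_2$ and lies within $e^{-\Lambda}$ of the origin. Hence $U(0)\to(e_1+ae_2)\varphi$ in $H^1(\R)$.

For $\zeta\ge1$ we have $1\le|d\zeta/dx|\le2$, and all higher derivatives of $\zeta(x)$ are bounded. So
\[
U(T)=K(T)\varphi(\cdot-X(T))e_1+W,\qquad\|W\|_{H^s}\lesssim\delta\Lambda^{1/2}\lesssim\delta^{1/2},
\]
with $W-W_{xx}\in C_c^\infty$. Conservation of the $H^1$ norm gives $K(T)\to\sqrt{1+a^2}$.

With $k=c/K(T)$, the function $kU(T-kt,X(T)-x)$ solves \eqref{pl} on $[0,T/k]$. Its initial value is $c\varphi e_1+kW(X(T)-\cdot)$. Its final value differs from $B\varphi(\cdot-X(T))$ by $o(1)$ in $H^1$. Taking $\delta$ small completes the proof.
\end{proof}

\section{Stability of peakons among sheets}

For a sheet solution, let $x=h(t,y)$ be its crest and let $\bar h(t)$ be the mean of $h(t,\cdot)$.

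\begin{theorem}\label{T3}
Let $d\ge2$, $c>0$, $R\ge1$ and $\varepsilon>0$. There is $\delta>0$ with the following property. Consider a sheet solution on $[0,T)$, $T\le\infty$, whose initial momentum is normal to the sheet, and suppose that
\[
\|u(0)-c\varphi e_1\|_{H^1}<\delta,\qquad\sup_{t<T}\|\nabla^2h(t)\|_{L^\infty}\le R .
\]
Then
\[
\sup_{t<T}\Big(\|u(t)-c\varphi(\cdot-\bar h(t))e_1\|_{H^1}+\|h(t)-\bar h(t)\|_{C^1}\Big)<\varepsilon .
\]
The conclusion also holds if the condition $\tau=0$ is weakened to
\begin{equation}\label{tau}
\|\tau\|_{L^1}\,\|DQ'(t)^{-1}\|_{L^\infty}\le\delta\qquad\text{for all }t<T .
\end{equation}
\end{theorem}

\begin{theorem}\label{T4}
Let $d\ge2$ and $A'\ne0$, and let $\mathcal N$ be a neighbourhood of $0$ in $\mathcal X$. There are $\varepsilon_0>0$ and a real trigonometric polynomial $Z_0$ with the following property. For every small $\delta>0$, the sheet solution with $Z(0)=\delta Z_0$ stays in $\mathcal N$ up to a time $T_\delta=O(\log(1/\delta))$. At that time the $H^1$ distance of $u$ from every field independent of $y$ is at least $\varepsilon_0$.
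\end{theorem}

\begin{remark}
Theorem \ref{T3} is a conditional stability statement, of the kind known for solitary water waves \cite{Mi}. The bound $R$ is arbitrary and $\delta$ does not depend on $T$. When $\tau=0$, no bound on $P$ or on the parametrization is required. By Lemma \ref{Lode}, the hypotheses hold on any prescribed finite time interval for all sufficiently small perturbations in $\mathcal X$. We do not prove that the curvature stays bounded for all time. The solutions of Theorem \ref{T4} keep $\nabla^2h$ and $(DQ')^{-1}$ bounded, so even conditional stability fails for oblique peakons.
\end{remark}

In the next two lemmas, $h\in C^2(\T)$ has mean zero and satisfies $\|\nabla^2h\|_{L^\infty}\le R$. The number $\ell=\|h\|_{L^2}$ is small, and constants may depend on $R$ and $\T$. The Gagliardo-Nirenberg inequality gives
\begin{equation}\label{GN}
\|h\|_{L^\infty}\lesssim\theta:=\|\nabla h\|_{L^\infty}\lesssim\ell^{2/(n+4)},\qquad\|\nabla h\|_{L^4}^2\lesssim\ell .
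\end{equation}
The last bound follows directly from $\int|\nabla h|^4=-\int h\dv(|\nabla h|^2\nabla h)$.

Let $G(z,\zeta)$, with $(z,\zeta)\in\R\times\R^n$, be the fundamental solution of $1-\Delta$ on $\R^d$. It is positive and radially decreasing, and $\int G(0,\zeta)\,d\zeta=1/2$. With $\omega(\zeta)=|\zeta|^{-n}e^{-|\zeta|/2}$, it satisfies
\begin{equation}\label{G}
|\nabla G|\lesssim\omega,\qquad|\nabla^2G|\lesssim\omega/|\zeta|,\qquad|G_z|\lesssim|z|\,\omega/|\zeta| .
\end{equation}
The third bound follows from the second, since $G_z(0,\zeta)=0$. Define $\Psi$ by $\Psi_{zz}=G$ and $\Psi(0,\zeta)=\Psi_z(0,\zeta)=0$. Write $d_\zeta f(y)=f(y+\zeta)-f(y)$.

Let $v^0\in H^1(\Omega;\R^d)$ be the field generated by the momentum $2N\,dy$ on $\Gamma$, that is,
\begin{equation}\label{v0}
\langle v^0,f\rangle_{H^1}=2\int_\T N(y)\cdot f(h(y),y)\,dy .
\end{equation}
Define $r(y)$ by $v^0\cdot N=1+r$ on $\Gamma$. When $h=0$ we have $v^0=\varphi e_1$ and $r=0$.

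\begin{lemma}\label{Lr}
We have
\begin{equation}\label{per}
\int_\T r\,dy=2\int_\T\int_{\R^n}\Psi(d_\zeta h(y),\zeta)\,d\zeta\,dy .
\end{equation}
Moreover, $|(v^0)'|\lesssim\theta$ on $\Gamma$, and
\begin{equation}\label{rest}
\|r\|_{L^2}\lesssim\theta\ell\log(1/\ell),\qquad\|\nabla r\|_{L^2}\lesssim\ell\log(1/\ell).
\end{equation}
\end{lemma}

Up to a constant factor, the right side of \eqref{per} is the excess of the nonlocal perimeter of $\{x<h\}$ with kernel $G$ over that of a half-space; compare \cite{CRS}.

\begin{proof}
Extend $h$ periodically. Then $v^0(h(y),y)=2\int G(d_\zeta h,\zeta)N(y+\zeta)\,d\zeta$. Observe that
\[
\nabla_\zeta\big[\Psi_z(d_\zeta h,\zeta)\big]=G(d_\zeta h,\zeta)\nabla h(y+\zeta)+(\nabla_\zeta\Psi_z)(d_\zeta h,\zeta).
\]
The left side has integral zero. Here and below, boundary terms at $\zeta=0$ vanish because $|d_\zeta h|\le\theta|\zeta|$. Thus $v^0=(1+r_1,r_2)$ on $\Gamma$ and $r=r_1-r_2\cdot\nabla h$, where
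\[
r_1=2\int\big(G(d_\zeta h,\zeta)-G(0,\zeta)\big)d\zeta,\qquad r_2=2\int(\nabla_\zeta\Psi_z)(d_\zeta h,\zeta)\,d\zeta .
\]
In $\int_\T r_2\cdot\nabla h\,dy$, replace $y$ by $y-\zeta$ and use
\[
\dv_\zeta\big[(\nabla_\zeta\Psi)(h(y)-h(y-\zeta),\zeta)\big]=\nabla h(y-\zeta)\cdot\nabla_\zeta\Psi_z+\Delta_\zeta\Psi .
\]
This gives $-\int r_2\cdot\nabla h\,dy=2\iint(\Delta_\zeta\Psi)(d_\zeta h,\zeta)\,d\zeta\,dy$. For $\zeta\ne0$, integrating $G-G_{zz}-\Delta_\zeta G=0$ twice in $z$ yields
\[
\Delta_\zeta\Psi=\Psi-\big(G(z,\zeta)-G(0,\zeta)\big).
\]
Adding $\int r_1\,dy$, we obtain \eqref{per}.

Next put $D_0=\int|d_\zeta h|\,\omega\,d\zeta$ and $D_1=\int|d_\zeta\nabla h|\,\omega\,d\zeta$. From \eqref{G}, $|d_\zeta h|\le\theta|\zeta|$ and $|d_\zeta\nabla h|\le R|\zeta|$, we get
\[
|r_1|\lesssim\theta D_0,\qquad|\nabla r_1|\lesssim D_0,\qquad|r_2|\lesssim D_0\lesssim\theta,\qquad|\nabla r_2|\lesssim D_1 .
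\]
Hence $|r|\lesssim\theta D_0$ and $|\nabla r|\lesssim D_0+|\nabla h|D_1$. By Minkowski's inequality and \eqref{GN},
\begin{align*}
\|D_0\|_{L^2}&\lesssim\int\min(\ell,|\zeta|)\,\omega\,d\zeta\lesssim\ell\log(1/\ell),\\
\|D_1\|_{L^4}&\lesssim\int\min(\ell^{1/2},|\zeta|)\,\omega\,d\zeta\lesssim\ell^{1/2}\log(1/\ell).
\end{align*}
Together with $\|\nabla h\|_{L^4}\lesssim\ell^{1/2}$, these bounds prove \eqref{rest}.
\end{proof}

\begin{lemma}\label{Lv}
There are $\ell_0,\kappa_0>0$ such that for $\ell\le\ell_0$ there is a continuous $v\in H^1(\Omega;\R^d)$ with
\[
v\cdot N=1\ \text{ and }\ |v'|\le1\ \text{ on }\Gamma,\qquad\|v\|_{H^1}^2\le2L-\kappa_0\ell^2 .
\]
Moreover, $\|v-\varphi e_1\|_{H^1}\to0$ as $\ell\to0$, uniformly in $h$.
\end{lemma}

\begin{proof}
Let $g=r(y)e^{-b|x-h(y)|}$ with $b=\|r\|_{H^1}/\|r\|_{L^2}\ge1$, and let $g=0$ if $r=0$. By \eqref{rest} and \eqref{GN},
\[
\|g\|_{H^1(\Omega)}^2\lesssim\|r\|_{L^2}\|r\|_{H^1}\lesssim\theta\ell^2\log^2(1/\ell)=o(\ell^2).
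\]
Set $v=v^0-ge_1$. On $\Gamma$ we have $v\cdot N=1$ and $v'=(v^0)'$. By \eqref{v0},
\[
\|v\|_{H^1}^2=2\int(1+r)\,dy-4\int r\,dy+\|g\|_{H^1}^2=2L-2\int r\,dy+o(\ell^2).
\]
For $|z|\le1$ we have $2\Psi(z,\zeta)\ge z^2G(1,\zeta)$. Restrict $\zeta$ in \eqref{per} to one period cell, over which $\iint|d_\zeta h|^2=2L\ell^2$. This gives $\int r\,dy\gtrsim\ell^2$, and the energy bound follows. Finally, \eqref{v0} also gives
\[
\|v^0-\varphi e_1\|_{H^1}^2=4L+2\int r\,dy-4\int e^{-|h|}dy,
\]
which tends to zero with $\ell$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
We assume \eqref{tau}, which includes the case $\tau=0$. All limits below are uniform over the solutions under consideration.

First, $\|h(0)\|_{L^\infty}\to0$ as $\delta\to0$. Indeed, $\|\nabla h\|_{L^\infty}\lesssim R$ by periodicity. So if $|h(0,y_0)|\ge\eta$, then $\Gamma$ misses a ball about $(0,y_0)$ whose radius depends only on $\eta$, $R$ and $\T$. For a bump function $f$ in this ball,
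\[
\langle u(0)-c\varphi e_1,fe_1\rangle_{H^1}=-2c\int f(0,y)\,dy .
\]
This bounds $\delta$ from below in terms of $\eta$.

Let $\ell(t)=\|h(t)-\bar h(t)\|_{L^2}$. As long as $\ell(t)\le\ell_0$, let $v(t)$ be the field of Lemma \ref{Lv} for $h(t)-\bar h(t)$, translated by $\bar h(t)$ in $x$. Since $(v-e_1)\cdot N=0$ on $\Gamma$, we have $v(Q)-e_1=DQ\,(DQ')^{-1}v'(Q)$. By \eqref{dual} and \eqref{tau},
\[
|\langle u,v\rangle_{H^1}-I|=\Big|\int_\T\tau\cdot(DQ')^{-1}v'(Q)\,d\alpha\Big|\le\delta .
\]
The quantity $\mathcal H=E-2cI+2c^2L$ is conserved by Lemma \ref{Lcons}, and
\begin{equation}\label{lyap}
\|u-cv\|_{H^1}^2+c^2\big(2L-\|v\|_{H^1}^2\big)=\mathcal H-2c\big(\langle u,v\rangle_{H^1}-I\big).
\end{equation}
As $\delta\to0$ we have $v(0)\to\varphi e_1$ in $H^1$. Evaluating \eqref{lyap} at $t=0$ therefore shows that $\mathcal H\to0$. At later times, \eqref{lyap} and Lemma \ref{Lv} give
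\[
\|u(t)-cv(t)\|_{H^1}^2+c^2\kappa_0\ell(t)^2\le|\mathcal H|+2c\delta .
\]
For small $\delta$ the continuous function $\ell(t)$ can thus never reach $\ell_0$, and this inequality holds on $[0,T)$. The theorem now follows from \eqref{GN} and the last statement of Lemma \ref{Lv}.
\end{proof}

We turn to oblique peakons. In Appendix A.3 we show that $\mathcal L=D\mathcal F(0)$ acts on the mode $e^{ik\cdot\alpha}$ by the matrix $\mathcal L_k$ of the system
\begin{equation}\label{lin}
q_t=\frac\pi{2\kappa},\qquad\partial_t\tilde P_1=2|A|^2(\kappa-1)q_1,\qquad\partial_t\tilde P'=-\frac{ik}\kappa\,A\cdot\pi,
\end{equation}
where $\pi:=\tilde P-2i(k\cdot q')A$. For $d=2$ the linear problem was studied in \cite{MM}.

\begin{lemma}\label{Llin}
If $A'\ne0$, some $\mathcal L_k$ has an eigenvalue with positive real part.
\end{lemma}

\begin{proof}
Put $H=2\kappa q_1$ and $\nu=k/\kappa$. The pair $(H,\pi)$ satisfies the closed system
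\[
H_t=\pi_1,\qquad\pi_t=|A|^2(1-\kappa^{-1})He_1-i(A\cdot\pi)(0,\nu)-i(\nu\cdot\pi')A .
\]
This is a quotient of \eqref{lin}, so its eigenvalues are eigenvalues of $\mathcal L_k$. Let $b=|A'|$, and let $k\to\infty$ in the dual lattice with $\nu\to A'/b$. The limiting system preserves the subspace $\pi'=\varsigma A'/b$, on which it reads
\[
H_t=\pi_1,\qquad\partial_t\pi_1=|A|^2H-iA_1\varsigma,\qquad\varsigma_t=-iA_1\pi_1-2ib\varsigma .
\]
Its eigenvalues are the numbers $iz$ with
\[
z(z+b)^2=-2b|A|^2 .
\]
The critical values of the left side are $0$ and $-4b^3/27$, and both exceed $-2b|A|^2$. Hence two of the roots are nonreal and conjugate, and one eigenvalue has positive real part. The same is then true for large $k$ in the sequence.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
We use the usual passage from a nearly dominant growing mode to nonlinear instability, as in \cite{GS}. In the variables $(\kappa q,\tilde P)$ the matrices $\mathcal L_k$ are uniformly bounded. So the supremum $\Lambda$ of the real parts of their eigenvalues is finite, and it is positive by Lemma \ref{Llin}. Schur triangularization gives $\|e^{t\mathcal L}\|\lesssim(1+t)^{2d}e^{\Lambda t}$ on $\mathcal X$.

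Choose $k$ and an eigenpair $(\lambda,\psi)$ of $\mathcal L_k$ with $\varrho=\operatorname{Re}\lambda>3\Lambda/4$. Then $\|e^{t\mathcal L}\|\lesssim e^{3\varrho t/2}$. Since $\mathcal L_0$ is nilpotent, $k\ne0$. The vector $\pi_\psi$ associated with $\psi$ is nonzero, because otherwise \eqref{lin} would give $q=0$ and then $\tilde P=0$.

Let $Z_0=\operatorname{Re}(\psi e^{ik\cdot\alpha})$. By Lemma \ref{Lode}, $\mathcal F(Z)=\mathcal LZ+O(\|Z\|^2)$. Duhamel's formula and a continuity argument give
\[
Z(t)=\delta\operatorname{Re}\big(e^{\lambda t}\psi e^{ik\cdot\alpha}\big)+O(\delta^2e^{2\varrho t})\qquad\text{while }\delta e^{\varrho t}\le\eta .
\]
Here $\eta>0$ is small and independent of $\delta$, and we may take it so small that $Z(t)\in\mathcal N$. Define $T_\delta$ by $\delta e^{\varrho T_\delta}=\eta$. At this time,
\[
\Big|\int_\T Pe^{-ik\cdot Q'}d\alpha\Big|=\Big|\int_\T\big(\tilde P-2i(k\cdot q')A\big)e^{-ik\cdot\alpha}d\alpha\Big|+O(\eta^2)=\frac L2|\pi_\psi|\,\eta+O(\eta^2).
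\]
By \eqref{dual}, the components of the integral on the left are the pairings of $u$ with the fields $f(x-A_1T_\delta)e^{-ik\cdot y}e_j$, where $f$ is a fixed cutoff equal to $1$ on $[-1,1]$. These pairings are bounded on $H^1$ uniformly in $\delta$, and they vanish on fields independent of $y$. Fixing $\eta$ small completes the proof.
\end{proof}

\section{Appendix}

\noindent\textbf{A.1. Proof of Lemma \ref{Lcons}.} Write $m=\Pi(y)\delta_0(x-h(y))$, and let $[\cdot]$ denote the jump across $\Gamma$. Then $[\partial_iu]=-\Pi N_i/|N|^2$. Away from $\Gamma$, the last two terms of \eqref{weak} add up to $m\cdot\partial_iu=0$. With $\partial_N=N\cdot\nabla$, their density on $\Gamma$ with respect to $dy$ is
\[
\big[\tfrac12N_i|\nabla u|^2-\partial_Nu\cdot\partial_iu\big]
=N_i\{\partial_ju\}\cdot[\partial_ju]-\{\partial_Nu\}\cdot[\partial_iu]-[\partial_Nu]\cdot\{\partial_iu\}=\Pi\cdot\{\partial_iu\}.
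\]
So \eqref{weak} states that, for all test functions $\psi$,
\[
\frac d{dt}\int\psi(Q)P_i\,d\alpha=\int\big(P_i\,u\cdot\nabla\psi-\psi\,P\cdot\{\partial_iu\}\big)(Q)\,d\alpha .
\]
This follows from \eqref{sheet}. The measure with density $\Pi\cdot\{\partial_iu\}$ is the divergence of an integrable field, so its total mass is zero. Hence $I$ is conserved.

The tangential derivatives of $u$ agree on the two sides of $\Gamma$. Therefore
\[
\partial_t(P\cdot\partial_{\alpha_l}Q)=-P\cdot\{\partial_iu\}\,\partial_{\alpha_l}Q_i+P\cdot\partial_{\alpha_l}\big(u(Q)\big)=0 .
\]
Finally, let $G_\Omega$ be the periodization of $G$, and let a star denote evaluation at a second label $\alpha_*$. Then $E=\iint G_\Omega(Q-Q_*)\,P\cdot P_*$, and
\[
\frac{dE}{dt}=2\int P_t\cdot u(Q)\,d\alpha+\iint(P\cdot P_*)\,\nabla G_\Omega(Q-Q_*)\cdot\partial_t(Q-Q_*)\,d\alpha\,d\alpha_* .
\]
The double integral converges absolutely because $Q_t$ is Lipschitz. Remove the set $|Q-Q_*|<\epsilon$, use that $\nabla G_\Omega$ is odd, and let $\epsilon\to0$. By the classical jump relations, the principal value of the gradient of a single layer potential is $\{\nabla u\}$. So the double integral equals $2\int P\cdot\{\partial_iu\}\,\partial_tQ_i\,d\alpha$, and \eqref{sheet} gives $dE/dt=0$.

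\medskip
\noindent\textbf{A.2. Proof of \eqref{e1} and \eqref{e2}.} Let a star denote evaluation at $\zeta_*$. We have $U=K\lambda e_1+\frac12\int e^{-|x-x_*|}\mu_*\,d\zeta_*$, where
\[
e^{-|x-x_*|}=\begin{cases}\lambda/\lambda_*=\lambda+(1-\lambda)e^{\zeta_*-\zeta},&\zeta_*<\zeta,\\ \lambda_*/\lambda=\lambda_*+(1-\lambda_*)e^{\zeta-\zeta_*},&\zeta_*>\zeta.\end{cases}
\]
Since $u_1(X)=K+\frac12\int\lambda_*p_*\,d\zeta_*$, the definition of $\beta$ gives
\[
\beta=K+\frac12\int\Big(\sgn(\zeta-\zeta_*)\,\lambda_*\big(1-e^{-|\zeta-\zeta_*|}\big)-e^{-|\zeta-\zeta_*|}\Big)p_*\,d\zeta_* .
\]
The bracket has modulus at most $1$, and
\[
\beta_\zeta=\frac12\int\big(\lambda_*+\sgn(\zeta-\zeta_*)\big)e^{-|\zeta-\zeta_*|}p_*\,d\zeta_* .
\]
This proves the first two bounds in \eqref{e1}. The last expression is the sum of convolutions of $\lambda p$ and of $p$ with kernels of $L^1$ norm one. All derivatives of $\lambda$ are bounded, so the third bound follows for a suitable fixed choice among the equivalent norms on $C^j$. Similarly,
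\[
U_x=K\lambda e_1+\frac12\int_{-\infty}^\zeta\big(\lambda+(1-\lambda)e^{\zeta_*-\zeta}\big)\mu_*\,d\zeta_*-\frac12\int_\zeta^\infty\big(\lambda_*+(1-\lambda_*)e^{\zeta-\zeta_*}\big)\mu_*\,d\zeta_* .
\]
The first bound in \eqref{e2} follows because $\lambda_*\le\lambda$ for $\zeta_*>\zeta$. The second follows because $|\lambda^{(j)}|\le C_je^{-|\zeta|}$ for $j\ge1$.

\medskip
\noindent\textbf{A.3. Proof of \eqref{lin}.} The expansion below is justified by the analytic dependence in Lemma \ref{Lode}. Work in the frame of the unperturbed peakon and omit the factor $e^{ik\cdot y}$. To first order, the crest is $x=q_1$, and the momentum per unit $dy$ is $P/\det DQ'=2A+\pi$. On the two sides $\pm(x-h)>0$,
\[
u=Ae^{\mp x}+C^\pm e^{\mp\kappa x}.
\]
Continuity of $u$ gives $C^+-C^-=2Aq_1$. The jump condition $[\partial_Nu]=-(2A+\pi)$ gives $C^++C^-=\pi/\kappa$. Hence, on the crest and to first order,
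\[
u=A+\frac\pi{2\kappa},\qquad\{\partial_xu\}=(1-\kappa)q_1A,\qquad\{\partial_{y_l}u\}=\frac{ik_l\,\pi}{2\kappa}.
\]
Substitution into \eqref{sheet} yields \eqref{lin}.

\end{document}
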